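\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{A short proof of the critical index and homological\\ dimension bounds in higher rank simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Connell, McReynolds and Wang bounded the critical index, and through it the homological dimension, of non-lattice discrete subgroups of higher rank simple Lie groups. We give a short proof of their bounds. Their verification over all real forms is replaced by the sum of an arithmetic progression and by the strange formula. One square-integrable potential takes the place of both Quint's Patterson--Sullivan theory and the natural flow. The proof does not need their extremality condition, Zariski density or finite generation.
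\end{abstract}

\section{Introduction}

\subsection{Motivation}

Throughout, $G$ is a connected simple Lie group with finite center and real rank $r\geq 2$, $X=G/K$ is its symmetric space, $n=\dim X$, and $\Ga<G$ is a discrete, torsion-free subgroup. (Disconnected groups are covered by Remark \ref{rem:components}.) The manifold $M=\Ga\backslash X$ is a $K(\Ga,1)$. For a commutative ring $R$ with identity, the \textbf{homological dimension} $\hd_R(\Ga)$ is the largest degree in which $\Ga$ has nonzero homology with coefficients in some $R\Ga$--module.

Lattices satisfy $\hd_{\mathbf Z}(\Ga)\geq n-r$ by Borel--Serre \cite{BS}. In rank one, Kapovich \cite{Kap} and Connell--Farb--McReynolds \cite{CFM} showed that slow orbit growth forces small homological dimension in the absence of parabolics. Connell--McReynolds--Wang \cite{CMW} conjecture that finitely generated, Zariski-dense non-lattices satisfy $\hd_{\mathbf Z}(\Ga)\leq n-r$, and under additional hypotheses they obtain a gap linear in $r$. Our purpose is to give a simpler proof of their results.

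\subsection{Main results}

The results concern an invariant introduced in \cite{CMW23}. For $\theta\in\partial_\infty X$, let $B_\theta(x,y)$ be the Busemann function of $x$ that vanishes at $y$ and decreases towards $\theta$. Write $\tr_k$ for the sum of the $k$ smallest eigenvalues of a symmetric form, which is also its least trace on a $k$--plane.

\begin{definition}
For $\delta>0$, a \textbf{$\delta$--conformal density} is a family $\{\mu_x\}_{x\in X}$ of finite, nonzero Borel measures on $\partial_\infty X$ with $\ga_*\mu_x=\mu_{\ga x}$ for $\ga\in\Ga$ and $d\mu_x(\theta)=e^{-\delta B_\theta(x,y)}d\mu_y(\theta)$. The \textbf{critical index} $j_X(\Ga)$ is the least $k\leq n$ for which there are $\delta$ and such a density with
\[ \inf\{\tr_k(\nabla dB_\theta)(x)\,:\,x\in X,\ \theta\in\operatorname{supp}\mu_x\}>\delta, \]
and is $n+1$ if there is no such $k$.
\end{definition}

\subsubsection{Critical index bounds}

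\begin{thm}\label{thm:main}
Suppose that $\Ga$ is not a lattice. According to the type of the restricted root system of $G$, the following hold.
\begin{enumerate}
\item In type $\mathrm A_r$, $j_X(\Ga)<n+1-\frac r8$.
\item In types $\mathrm B_r$ and $\mathrm D_r$, $j_X(\Ga)<n+1-\frac{3r}{16}$.
\item In types $\mathrm C_r$ and $(\mathrm{BC})_r$, $j_X(\Ga)<n+1-\frac r4$.
\end{enumerate}
\end{thm}

This is \cite[Thm 1.4]{CMW} with three hypotheses removed. There $\Ga$ is finitely generated and Zariski-dense, and a multiple of a certain linear form must be tangent to the growth indicator of $\Ga$ at a regular vector (Condition (1) of \cite{CMW}).

The \textbf{limit cone} of $\Ga$ is the asymptotic cone of its Cartan projections. It is \textbf{regular} if it meets the walls of the Weyl chamber only at $0$, as happens for Borel--Anosov subgroups. The next statement contains \cite[Thm 1.5]{CMW}.

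\begin{thm}\label{thm:regular}
If $G$ is not of type $\mathrm A_2$ and $\Ga$ has regular limit cone, then $j_X(\Ga)<\frac{5n}6+1$.
\end{thm}

\subsubsection{Homological dimension bounds}

We recover \cite[Cor 1.6 and 1.7]{CMW} in a homotopical form.

\begin{thm}\label{thm:hd}
Suppose that the injectivity radius of $M$ has a positive lower bound. In the three cases of Theorem \ref{thm:main} and in the case of Theorem \ref{thm:regular}, $M$ is homotopy equivalent to a CW complex of dimension less than
\[ n-\frac r8,\qquad n-\frac{3r}{16},\qquad n-\frac r4,\qquad \frac{5n}6, \]
respectively. In particular, $\hd_R(\Ga)$ obeys the same strict bounds.
\end{thm}

\subsection{The method and earlier work}

The proof in \cite{CMW} has three stages. First, bounds on the growth indicator \cite{LO,LWW} and Quint's existence theorem \cite{Quint} give a conformal density; this is where Condition (1) enters. Second, a trace estimate reduces the problem to an inequality about roots, which is checked separately for some thirty groups and families of groups. This is the bulk of the proof. Third, the natural flow and Gromov's mass vanishing theorem \cite{CMW23} give the homological statements. The estimate for real special linear groups is due to Fraczyk--Lowe \cite[Prop 5.27]{FL}.

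We keep the trace estimate of \cite[Thm 2.9]{CMW} and reprove it as Lemma \ref{lem:trace}. We also keep the two representation-theoretic inputs: Oh's decay of matrix coefficients \cite{Oh}, on which the bound in \cite{LO} rests, and the temperedness theorem of Lutsko--Weich--Wolf \cite{LWW}. The second stage becomes two short computations (\S\ref{sec:main} and \S\ref{sec:regular}). Neither uses the list of real forms, and the second uses no classification at all.

For the first and third stages (\S\ref{sec:potential}), we feed the decay of matrix coefficients directly into a smeared Poincar\'e series. This series is square-integrable and is touched from above at every point by a Poisson integral. A fixed point theorem then yields a conformal density, and Morse theory yields the CW complex. We prescribe neither the direction of the density nor that it be carried by the limit set. An inequality for its parameter is enough, and this is why Condition (1) disappears.

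Several of these tools have a history. Passing between positive eigenfunctions and conformal densities goes back to Sullivan \cite{Sul}, and to Edwards--Oh \cite{EO} in higher rank. The use of Tychonoff's theorem on cones of positive functions is classical; see Furstenberg \cite{Fur}. For Morse theory under partial convexity see Sha \cite{Sha} and Wu \cite{Wu}. It is applied in \cite{CMW23} to $-\log\|\mu_x\|$, under a growth assumption on the density. Kim--Zimmer \cite{KZ} approach the existence of densities differently, by working on horofunction boundaries.

\section{Potentials and conformal densities}\label{sec:potential}

\subsection{Setup}

Give $X$ the metric of the Killing form, and let $p$ be the point fixed by $K$. (The critical index is unchanged by scaling.) Identify a Cartan subspace $\mf a$ with its dual. Let $\mf a^+$ be the closed Weyl chamber, $\Sigma^+$ the positive restricted roots, $m_\alpha$ their multiplicities, $2\rho=\sum_{\Sigma^+}m_\alpha\alpha$, and $\beta\in\mf a^+$ the highest root. For $\nu\in\mf a^+$ put
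\[ \delta_\nu=|\rho+\nu|,\qquad q(\nu)=\frac{|\rho|^2-|\nu|^2}{\inner{\beta,\rho+\nu}}. \]
Since $2|\rho|^2\leq(n-r)\inner{\beta,\rho}$, we always have $q(\nu)<n$. For $H\in\mf a^+$, define the \textbf{averaging operator}
\[ A_Hf(gp)=\int_Kf(gh\,e^Hp)\,dh. \]
These operators commute with $G$, and with each other because $(G,K)$ is a Gelfand pair. On $L^2(M)=L^2(\Ga\backslash G)^K$, the number $\inner{A_Hf_1,f_2}$ is the matrix coefficient of $f_1,f_2$ at $e^H$. We write $\|A_H\|$ for the operator norm on $L^2(M)$.

\subsection{Busemann functions and Poisson integrals}

For $\nu\in\mf a^+$, let $\theta_\nu$ be the endpoint of the regular ray $e^{t(\rho+\nu)}p$. Its orbit $\mc F_\nu=G\theta_\nu=K\theta_\nu$ is a copy of the Furstenberg boundary. For $\theta\in\mc F_\nu$ set $P^\nu_\theta(x,y)=e^{-\delta_\nu B_\theta(x,y)}$. A \textbf{$\nu$--Poisson integral} is a function
\[ w(x)=\int_{\mc F_\nu}P^\nu_\theta(x,p)\,d\sigma(\theta), \]
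where $\sigma$ is a finite, nonzero, positive measure. We use three classical facts about $X$, none of which involves $\Ga$.

\begin{itemize}
\item[(F1)] For $\theta\in\mc F_\nu$, the eigenvalues of $\delta_\nu\nabla dB_\theta$ at any point are $0$, with multiplicity $r$, and $\inner{\alpha,\rho+\nu}$ for $\alpha\in\Sigma^+$, with multiplicity $m_\alpha$.

\item[(F2)] Every $\nu$--Poisson integral satisfies $A_Hw=\varphi_\nu(H)w$, where $\varphi_\nu$ is the spherical function with real parameter $\nu$. For $\nu,H\in\mf a^+$ one has $\frac1t\log\varphi_\nu(tH)\to\inner{\nu-\rho,H}$ as $t\to\infty$. See \cite[Ch.~IV]{Hel} and \cite{NPP}.

\item[(F3)] (Furstenberg \cite{Fur}, Karpelevich \cite{Kar}.) A positive continuous function on $X$ which is an eigenfunction of every $A_H$ is a $\lambda$--Poisson integral for some $\lambda\in\mf a^+$, and its measure $\sigma$ is unique. See also \cite[Ch.~XIII]{GJT} and \cite[\S3]{EO}. Such functions are the positive joint eigenfunctions of the invariant differential operators \cite[Ch.~IV, \S2]{Hel}.
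\end{itemize}

\begin{lemma}\label{lem:trace}
Let $\nu\in\mf a^+$ and let $k$ be an integer with $n-q(\nu)<k\leq n$. On $X\times\mc F_\nu$, the function $\tr_k\nabla dB_\theta$ is a constant greater than $\delta_\nu$. Every $\nu$--Poisson integral $w$ satisfies $\tr_k(-\nabla dw)>0$.
\end{lemma}

\begin{proof}
By (F1), $\delta_\nu\nabla dB_\theta$ has constant eigenvalues, with sum $\inner{2\rho,\rho+\nu}$ and maximum $\inner{\beta,\rho+\nu}$. Discarding the $n-k<q(\nu)$ largest leaves
\[ \delta_\nu\tr_k\nabla dB_\theta>\inner{2\rho,\rho+\nu}-(|\rho|^2-|\nu|^2)=\delta_\nu^2. \]
Hence $-\nabla dP^\nu_\theta=\delta_\nu P^\nu_\theta\,(\nabla dB_\theta-\delta_\nu\,dB_\theta\otimes dB_\theta)$ has positive trace on every $k$--plane. Now integrate in $\theta$.
\end{proof}

\subsection{The potential}

In this subsection and the next, we fix $\nu\in\mf a^+$ and assume that for some $c,C>0$,
\begin{equation}\label{eq:strict}
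\|A_H\|\leq Ce^{\inner{\nu-\rho,H}-c|H|}\qquad(H\in\mf a^+).
\end{equation}
Given a nonzero $f\geq0$ in $C_c(M)$, lifted to $X$, define its \textbf{potential} by
\[ u_f(x)=\int_X\kappa(x,y)f(y)\,dy,\qquad\text{where}\quad\kappa(x,y)=\min_{\theta\in\mc F_\nu}P^\nu_\theta(x,y). \]

\begin{lemma}\label{lem:potential}
The potential has the following properties.
\begin{enumerate}
\item It is a positive function in $L^2(M)$, $\log u_f$ is $\delta_\nu$--Lipschitz, and $A_Hu_f=u_{A_Hf}$.
\item For each $x_0\in X$ there is a $\nu$--Poisson integral $w\geq u_f$ with $w(x_0)=u_f(x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $\kappa$ is positive and $G$--invariant. So $u_f$ is $\Ga$--invariant, and in polar coordinates
\[ u_f=\int_{\mf a^+}\kappa(p,e^Hp)\,J(H)\,A_Hf\,dH, \]
with Jacobian $J(H)=O(e^{\inner{2\rho,H}})$. This gives $A_Hu_f=u_{A_Hf}$. The choice $\theta=\theta_\nu$ shows that $\kappa(p,e^Hp)\leq e^{-\inner{\rho+\nu,H}}$. By \eqref{eq:strict} the integrand has $L^2$--norm $O(e^{-c|H|})$, so $u_f\in L^2(M)$. Busemann functions are $1$--Lipschitz, so $u_f(x)\leq e^{\delta_\nu d(x,x')}u_f(x')$. Thus $u_f$ is finite everywhere and (1) holds.

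For (2), choose a Borel map $y\mapsto\theta(y)\in\mc F_\nu$ attaining the minimum in $\kappa(x_0,y)$, and put
\[ w(x)=\int_XP^\nu_{\theta(y)}(x,y)f(y)\,dy. \]
Then $w\geq u_f$, with equality at $x_0$. As $P^\nu_\theta(x,y)=P^\nu_\theta(x,p)P^\nu_\theta(p,y)$, this is the Poisson integral of the image of $P^\nu_{\theta(y)}(p,y)f(y)\,dy$ under $y\mapsto\theta(y)$. That measure has mass $w(p)\leq e^{\delta_\nu d(p,x_0)}w(x_0)<\infty$.
\end{proof}

\subsection{Conformal densities}

\begin{prop}\label{prop:density}
There are $\lambda\in\mf a^+$, with $\inner{\lambda,H}\leq\inner{\nu,H}$ for all $H\in\mf a^+$, and a $\delta_\lambda$--conformal density supported in $\mc F_\lambda$.
\end{prop}

\begin{proof}
Let $S$ be the closure of $\{u_f:u_f(p)=1\}$ under locally uniform convergence. By Lemma \ref{lem:potential}(1) and Arzel\`a--Ascoli, $S$ is a compact convex set of positive $\Ga$--invariant functions, preserved by the continuous maps $v\mapsto A_Hv/A_Hv(p)$. By Lemma \ref{lem:potential}(2) and (F2),
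\[ A_Hu_f(x_0)\leq A_Hw(x_0)=\varphi_\nu(H)u_f(x_0). \]
Hence $A_Hv\leq\varphi_\nu(H)v$ for all $v\in S$.

By Zorn's lemma, $S$ has a minimal nonempty compact convex subset $T$ preserved by all these maps. Given $H$, Tychonoff's fixed point theorem provides a number $a$ for which $\{v\in T:A_Hv=av\}$ is nonempty. This set is compact and convex, and it is preserved because the operators commute. So it equals $T$. Therefore any $v\in T$ is an eigenfunction of every $A_H$. By (F3), $v$ is the $\lambda$--Poisson integral of a unique measure $\sigma$, for some $\lambda\in\mf a^+$. Now $\varphi_\lambda\leq\varphi_\nu$, and (F2) gives $\inner{\lambda,H}\leq\inner{\nu,H}$ on $\mf a^+$.

Set $d\mu_x=P^\lambda_\theta(x,p)\,d\sigma$. For $\ga\in\Ga$,
\[ v(x)=v(\ga^{-1}x)=\int P^\lambda_\theta(x,p)\,P^\lambda_\theta(p,\ga p)\,d(\ga_*\sigma)(\theta). \]
Uniqueness of $\sigma$ gives $\ga_*\mu_p=\mu_{\ga p}$, and hence $\ga_*\mu_x=\mu_{\ga x}$ for all $x$.
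\end{proof}

\subsection{Explicit bounds}

\begin{thm}\label{thm:general}
Let $\nu\in\mf a^+$ satisfy $q(\nu)>0$. Suppose that for every $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{eq:decay}
\|A_H\|\leq C_\eps e^{\inner{\nu-\rho,H}+\eps|H|}\qquad(H\in\mf a^+).
\end{equation}
Then $j_X(\Ga)\leq n+1-q(\nu)$. If the injectivity radius of $M$ has a positive lower bound, then $M$ is homotopy equivalent to a CW complex of dimension at most $n-q(\nu)$.
\end{thm}

\begin{proof}
Let $k=\lfloor n-q(\nu)\rfloor+1$, so that $n-q(\nu)<k\leq n$. We show that $j_X(\Ga)\leq k$ and find a complex of dimension at most $k-1$. Keeping $k$ fixed, add a small positive multiple of $\rho$ to $\nu$. The inequality $n-q(\nu)<k$ persists, and \eqref{eq:strict} now holds because $\rho$ is positive on $\mf a^+\setminus\{0\}$.

Take $\lambda$ from Proposition \ref{prop:density}. The choices $H=\lambda$ and $H=\beta$ give $|\lambda|\leq|\nu|$ and $\inner{\beta,\lambda}\leq\inner{\beta,\nu}$. So $q(\lambda)\geq q(\nu)>n-k$, and Lemma \ref{lem:trace} applied to $\lambda$ gives $j_X(\Ga)\leq k$.

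For the second assertion, convolve a potential with a smooth radial bump function. By Lemma \ref{lem:potential}(1), the result is a smooth potential $u$. Given $x_0$, take $w$ from Lemma \ref{lem:potential}(2). Since $w-u$ has a minimum at $x_0$, we have $-\nabla du\geq-\nabla dw$ there. By Lemma \ref{lem:trace}, the function $E=-\log u$ on $M$ therefore satisfies
\[ \tr_k\nabla dE=\tr_k\left(-u^{-1}\nabla du+dE\otimes dE\right)>0. \]
Let $\iota>0$ be a lower bound for the injectivity radius. All $\iota$--balls in $M$ have the same volume and $\log u$ is Lipschitz, so $u(x)^2\leq C'\int_{B(x,\iota)}u^2$. This tends to $0$ as $x$ leaves compact sets, because $u\in L^2(M)$. Thus $E$ is proper and bounded below.

These properties of $E$ survive small perturbations in the strong $C^2$ topology, in which Morse functions are dense \cite[Ch.~6]{Hir}. So we may assume that $E$ is Morse. Its Hessian is negative definite on no $k$--plane, so all critical points have index at most $k-1$. By \cite[Thm 3.5]{Mil}, $M$ has the homotopy type of a CW complex with cells of those dimensions.
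\end{proof}

\begin{remark}\label{rem:components}
All our results extend to groups $G$ with finitely many components, such as $\SO(r,s)$. Run the argument for $\Ga_0=\Ga\cap G^\circ$, and add up the translates of the density, or of $u$, over $\Ga/\Ga_0$. Isometries preserve the Hessian inequalities.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\mc O$ be a set of positive roots whose doubles are not roots. Assume that $\mc O$ is \textbf{strongly orthogonal}, meaning that no sum or difference of two of its members is a root, and let $\eta$ be its half sum. Oh's theorem \cite[Thms 1.1 and 1.2]{Oh} states that in a unitary representation of $G$ without nonzero invariant vectors, the matrix coefficients of $K$--fixed unit vectors at $e^H$, $H\in\mf a^+$, are bounded by $C_\eps e^{-\inner{\eta,H}+\eps|H|}$ for every $\eps>0$. Since $\Ga$ is not a lattice, this applies to $L^2(\Ga\backslash G)$ and gives \eqref{eq:decay} with $\nu=\rho-\eta$. In the usual coordinates we take the following sets.
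\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{type}&s&\mc O\ \ (1\leq i\leq s)&\eta&\beta\\ \hline
\mathrm A_r&\lceil r/2\rceil&e_i-e_{r+2-i}&\frac12\sum_{i\leq s}(e_i-e_{r+2-i})&e_1-e_{r+1}\\
\mathrm B_r,\ \mathrm D_r&\lfloor r/2\rfloor&e_i\pm e_{r+1-i}&e_1+\dots+e_s&e_1+e_2\\
\mathrm C_r,\ (\mathrm{BC})_r&r&2e_i&e_1+\dots+e_s&2e_1
\end{array}
\]
The ratio $q$ does not depend on the scale of the inner product, so we treat the $e_i$ as orthonormal.

Let $m\geq1$ be the common multiplicity of the roots $e_i-e_j$. In type $\mathrm A$ we have $2\rho_i=m(r+2-2i)$. In the other types $2\rho_i=2m(r-i)+b$, where $b=m_{e_i}+2m_{2e_i}\geq0$, and $b\geq2$ in types $\mathrm C$ and $\mathrm{BC}$. Consecutive coordinates of $\rho$ drop by $m$, and those of $\eta$ by at most $1$. So the coordinates of $\nu$ are nonincreasing, and outside type $\mathrm A$ the last one is nonnegative. Hence $\nu\in\mf a^+$.

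Put $\phi=\rho+\nu=2\rho-\eta$. In every type, $\phi_1,\dots,\phi_s$ is an arithmetic progression of positive numbers, and in type $\mathrm A$ we have $\phi_{r+2-i}=-\phi_i$. Therefore
\[ q(\nu)=\frac{\inner{\eta,\phi}}{\inner{\beta,\phi}}=\frac{\phi_1+\dots+\phi_s}{\inner{\beta,\phi}}=\frac s2\cdot\frac{\phi_1+\phi_s}{\inner{\beta,\phi}}>0. \]

In types $\mathrm A$, $\mathrm C$ and $\mathrm{BC}$ we have $\inner{\beta,\phi}=2\phi_1$, so $q(\nu)>s/4$. This gives $q(\nu)>r/8$ in type $\mathrm A$ and $q(\nu)>r/4$ in the other two.

In types $\mathrm B$ and $\mathrm D$ with $r\geq4$, we have $s\geq2$ and $\phi_i=2m(t-i)$ for $i\leq s$, where $t=r+\frac{b-1}{2m}\geq r-\frac12$. Since $\frac{r-1}2\leq s\leq r-1$,
\[ q(\nu)=\frac s2\left(1-\frac{s-2}{2t-3}\right)\geq\frac{s(2r-2-s)}{4(r-2)}\geq\frac{3(r-1)^2}{16(r-2)}>\frac{3r}{16}. \]
For $r\leq3$ the inequality $q(\nu)>0$ suffices, because $3r/16<1$ and the quantities being bounded are integers.

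Theorem \ref{thm:general} now gives Theorem \ref{thm:main} and the first three cases of Theorem \ref{thm:hd}.\qed

\section{Proof of Theorem \ref{thm:regular}}\label{sec:regular}

Lutsko--Weich--Wolf \cite[\S1]{LWW} proved that if $G$ is not of type $\mathrm A_2$ and $\Ga$ is any discrete subgroup with regular limit cone, then $L^2(\Ga\backslash G)$ is tempered. As they also record, this is equivalent to \eqref{eq:decay} with $\nu=0$. By Theorem \ref{thm:general}, both Theorem \ref{thm:regular} and the last case of Theorem \ref{thm:hd} follow from the next inequality.

\begin{prop}
We have $q(0)=|\rho|^2/\inner{\beta,\rho}>n/6$.
\end{prop}

\begin{proof}
It is enough to show that, for the Killing form,
\begin{equation}\label{eq:two}
|\rho|^2\geq\frac{2n-r}{24}\qquad\text{and}\qquad\inner{\beta,\rho}<\frac{2n-r}{4n}.
\end{equation}

The strange formula of Freudenthal--de Vries \cite{FdV} says that the half sum of the positive roots of a complex semisimple Lie algebra of dimension $d$ has squared Killing norm $d/24$. Let $\mf m$ be the centralizer of $\mf a$ in the Lie algebra of $K$, and let $\mf t\subset\mf m$ be maximal abelian. Order the roots of $\mf g_{\mathbf C}$ on $\mf a\oplus i\mf t$ compatibly with $\Sigma^+$. Since $\mf t$ acts skew-symmetrically on each restricted root space, it acts with trace zero. So the half sum for $\mf g_{\mathbf C}$ is the orthogonal sum of $\rho$ and the half sum $\rho_{\mf m}$ for $\mf m_{\mathbf C}$. The strange formula for $[\mf m,\mf m]_{\mathbf C}$ and Cauchy--Schwarz give, for $Y\in i\mf t$,
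\[ \rho_{\mf m}(Y)^2\leq\frac{\dim\mf m}{24}\,\tr\left((\ad Y)^2|_{\mf m_{\mathbf C}}\right)\leq\frac{\dim\mf m}{24}\,|Y|^2. \]
Thus $24|\rho_{\mf m}|^2\leq\dim\mf m$. The strange formula for $\mf g_{\mathbf C}$ now yields the first half of \eqref{eq:two}:
\[ 24|\rho|^2\geq\dim\mf g-\dim\mf m=2n-r. \]

For the second half, recall that the Killing form on $\mf a$ is
\begin{equation}\label{eq:killing}
|H|^2=2\sum_{\alpha\in\Sigma^+}m_\alpha\inner{\alpha,H}^2.
\end{equation}
Since $\beta$ is a longest root, summing over an orthonormal basis gives $r=2\sum m_\alpha|\alpha|^2<2n|\beta|^2$. Since $\beta$ is also dominant, every positive root $\alpha\neq\beta$ has $\inner{\alpha,\beta}\in\{0,\frac12|\beta|^2\}$, so that $2\inner{\alpha,\beta}^2=|\beta|^2\inner{\alpha,\beta}$. Put $H=\beta$ in \eqref{eq:killing} and divide by $|\beta|^2$ to get
\[ 1=2\inner{\beta,\rho}+m_\beta|\beta|^2>2\inner{\beta,\rho}+\frac r{2n}. \]
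This is the second half of \eqref{eq:two}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BS} A. Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973), 436--491.

\bibitem{CFM} C. Connell, B. Farb and D. B. McReynolds, \emph{A vanishing theorem for the homology of discrete subgroups of $\mathrm{Sp}(n,1)$ and $\mathrm F_4^{-20}$}, arXiv:1506.03516.

\bibitem{CMW23} C. Connell, D. B. McReynolds and S. Wang, \emph{The natural flow and the critical exponent}, arXiv:2302.12665.

\bibitem{CMW} C. Connell, D. B. McReynolds and S. Wang, \emph{Homological dimension of discrete subgroups in higher rank simple Lie groups}, arXiv:2504.18923.

\bibitem{EO} S. Edwards and H. Oh, \emph{Temperedness of $L^2(\Gamma\backslash G)$ and positive eigenfunctions in higher rank}, Commun. Amer. Math. Soc. 3 (2023), 744--778.

\bibitem{FL} M. Fraczyk and B. Lowe, \emph{Minimal submanifolds and waists of locally symmetric spaces}, arXiv:2412.01510.

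\bibitem{FdV} H. Freudenthal and H. de Vries, \emph{Linear Lie groups}, Academic Press, 1969.

\bibitem{Fur} H. Furstenberg, \emph{Translation-invariant cones of functions on semi-simple Lie groups}, Bull. Amer. Math. Soc. 71 (1965), 271--326.

\bibitem{GJT} Y. Guivarc'h, L. Ji and J. C. Taylor, \emph{Compactifications of symmetric spaces}, Progr. Math. 156, Birkh\"auser, 1998.

\bibitem{Hel} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{Hir} M. W. Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Kap} M. Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. 18 (2009), 2017--2054.

\bibitem{Kar} F. I. Karpelevich, \emph{The geometry of geodesics and the eigenfunctions of the Beltrami--Laplace operator on symmetric spaces}, Trans. Moscow Math. Soc. 14 (1965), 51--199.

\bibitem{KZ} D. M. Kim and A. Zimmer, \emph{Vector-valued horofunction boundaries and Patterson--Sullivan measures}, arXiv:2603.28693.

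\bibitem{LO} M. Lee and H. Oh, \emph{Dichotomy and measures on limit sets of Anosov groups}, Int. Math. Res. Not. (2024).

\bibitem{LWW} C. Lutsko, T. Weich and L. L. Wolf, \emph{Polyhedral bounds on the joint spectrum and temperedness of locally symmetric spaces}, arXiv:2402.02530.

\bibitem{Mil} J. Milnor, \emph{Morse theory}, Princeton University Press, 1963.

\bibitem{NPP} E. K. Narayanan, A. Pasquale and S. Pusti, \emph{Asymptotics of Harish-Chandra expansions, bounded hypergeometric functions associated with root systems, and applications}, Adv. Math. 252 (2014), 227--259.

\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002), 133--192.

\bibitem{Quint} J.-F. Quint, \emph{Mesures de Patterson--Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002), 776--809.

\bibitem{Sha} J.-P. Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math. 83 (1986), 437--447.

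\bibitem{Sul} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem{Wu} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987), 525--548.

\end{thebibliography}

\end{document}
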